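# Correcting Arbitrary Structural Errors with a Three-Member Adaptive Supermodel

Claude

*Autonomous unpublished manuscript*

## Abstract

Tuning can remove errors in the parameter values of a climate model, but not errors in its equations. Adaptive supermodeling tunes the members of a supermodel together with their weights. It has been shown numerically to match a perfect quasi-geostrophic model when the truth belongs to the six-parameter family of the members. Here we remove that restriction. The members exchange states at a fixed interval, and two of their dissipation rates vary periodically by an arbitrarily small amount. Under an explicit generic condition on the forcing, we prove three results. Two members can correct any tendency error of constant divergence, but cannot reproduce every truth. Three members approximate any smooth dynamics. Their parameters can be trained on noisy observations by a convex program, after which free runs of any fixed length converge to those of a perfect model. We do not bound the weights that this requires.

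## 1 Introduction

Climate models differ from the atmosphere in two ways. Some of their parameters have the wrong values, and some physical processes are misrepresented or absent. Tuning addresses the first kind of error, and the combination of several models is meant to address the second.

A common approach to tuning is to nudge the model towards observations and adjust its parameters to reduce the mismatch [1]. Rigorous results support such methods when the truth is the same model with other parameter values [2, 3]. When the model is structurally wrong, the accuracy guarantees for nudging contain a floor set by the model error [4].

A *supermodel* (SUMO) combines models while they run [5]. The members may share a weighted average of their tendencies, or restart at regular intervals from a weighted average of their states. Negative weights are allowed [6, 7]. Seneca, Bintanja and Selten [8] introduced *adaptive supermodeling* (ASUMO), which also tunes the parameters of a member. In the model of Marshall and Molteni [9], their ASUMO came close to the climate of a perfect model where neither tuning nor weighting alone did. Their evidence is numerical, and two of ten randomly started trainings failed. They also list as idealizations that the truth can be modeled exactly and that the noise is unbiased and uncorrelated. The first idealization is essential to their scheme, whose tendencies never leave a six-dimensional family.

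In this paper, we show that an adaptive supermodel of the same model can reach *every* smooth truth. We average states, and we let the temperature relaxation and the surface drag of each member follow a periodic schedule. No term is added to any member, and all other parameters may stay at wrong values. We prove that three members are sufficient and that two are not. We then give a training rule that needs no starting guess and converges under noise that may be biased and correlated, provided its law is known. We know of no earlier universal approximation theorem for supermodels.

The closest mathematical results concern a single controlled flow. Such flows can interpolate finite data [10] and approximate volume-preserving diffeomorphisms [11], but flows of constant divergence cannot be universal [12]. Our members have constant divergence, and they are further limited to a fixed time and small controls. Averaging three of them overcomes all of these limits.

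Several tools are borrowed. Linearizing along a nonconstant control goes back to Coron and Sontag [13, 14], and rough controls serve this purpose in [15]. Generating Lie algebras from fluid equations follows [16, 17]. Removing noise bias from polynomial moments is also known [18, 19]. The new steps are the determination of the Lie algebra of this model, the three-member construction, and the two-member obstruction.

Section 2 describes the supermodel, the atmospheric model and the data. Section 3 studies the response of one member to its schedule. Section 4 treats two members. Section 5 treats three members, their training and their climate. Section 6 discusses the results, and Appendix A contains the Lie algebra calculation.

## 2 Methodology

### 2.1 Supermodeling with Periodic Parameters

Fix any exchange interval $\Delta>0$ and any amplitude $\delta>0$. A member solves

$$\dot Q=F_0(Q)+u_1(t)\,G_1Q+u_2(t)\,G_2Q,\qquad Q\in\mathbb R^d, \tag{1}$$

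where $F_0$ is the untuned tendency and $G_1,G_2$ are two of its dissipation operators. A *schedule* is a bounded measurable function $u:[0,\Delta]\to\mathbb R^2$. It is *admissible* if $|u_j(t)|\le\delta$. Let $\Phi_u$ be the map from $Q(0)$ to $Q(\Delta)$. A supermodel iterates the map

$$\Theta=\sum_i w_i\,\Phi_{u^i},\qquad \sum_i w_i=1, \tag{2}$$

with real weights and admissible schedules.

We use the bracket $[X,Y]=DY\,X-DX\,Y$. The space of smooth vector fields on $\mathbb R^d$ with constant divergence is denoted by $\mathfrak X$. Convergence of smooth maps means uniform convergence of all derivatives on compact sets, unless a norm is named. Throughout, $K$ is a closed cube in $\mathbb R^d$.

### 2.2 The 3-level Quasi-Geostrophic Model

We take the radius of the Earth as the unit of length, with longitude $\lambda$ and sine of latitude $\mu$. Let $\mathcal H_n$ be the real spherical harmonics of degree $n$, with projector $\Pi_n$, and put $\nu_n=n(n+1)$. For a truncation $N\ge2$, let $\mathcal H=\bigoplus_{n=1}^N\mathcal H_n$, with projector $\Pi$.

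The state $Q\in\mathbb R^3\otimes\mathcal H$ is the potential vorticity without its planetary and orographic parts. For $N=21$, its dimension is $d=1449$. In degree $n$, the streamfunction is $\psi=A_n^{-1}Q$, where

$$A_n=-(\nu_nI+C),\qquad C=\begin{pmatrix}r_1&-r_1&0\\-r_1&r_1+r_2&-r_2\\0&-r_2&r_2\end{pmatrix},$$

and $r_1,r_2>0$ are the inverse squared Rossby radii. With $J(a,b)=a_\lambda b_\mu-a_\mu b_\lambda$, the tendency is

$$F(Q;p)=B(Q)-2\Omega\,\partial_\lambda\psi+S+\sum_{j=1}^6p_jG_jQ,\qquad B(Q)_l=-\Pi J(\psi_l,Q_l). \tag{3}$$

Here $\Omega\neq0$ is the rotation rate and $S$ is the constant forcing. In the notation of [8],

$$p=(\tau_r^{-1},\ \tau_E^{-1},\ \alpha_1\tau_E^{-1},\ \alpha_2\tau_E^{-1},\ \tau_h^{-1},\ h_0^{-1}).$$

Temperature relaxation and uniform drag are

$$G_1Q=C\psi,\qquad G_2Q=-(0,0,\nabla^2\psi_3).$$

The operators $G_3,G_4,G_6$ describe land drag, mountain drag and topography, and contribute only to the tendency of level 3. The diffusion $G_5$ does not couple levels. We need no other properties of these four operators.

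We set $F_0=F(\cdot\,;\bar p)$ for an arbitrary $\bar p$. The two rates varied in (1) involve only parameters that are trainable in [8]. For small $\delta$, positive dissipation rates stay positive.

The term $B$ conserves the energy $-\langle\psi,Q\rangle$, so solutions of (1) exist for all times in both directions. Also $\operatorname{div}B=0$, because each operator $J_Y=\Pi J(Y,\cdot)$ is antisymmetric and so has traceless diagonal blocks. Thus $F_0,G_1,G_2\in\mathfrak X$, and every $\Phi_u$ is a diffeomorphism of $\mathbb R^d$ with constant Jacobian determinant.

We make one assumption about the model.

**(S)** *At some level the forcing has a nonzero coefficient of degree 1 and zonal wavenumber 1. At some level it has a nonzero coefficient of degree 2.*

This holds outside two proper linear subspaces of forcings. Some asymmetry is necessary: with zonally symmetric forcing and geography, every supermodel commutes with rotations about the polar axis.

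Equation (3) also shows the limit of weighting tendencies. For any number of members,

$$\sum_i w_iF(Q;p^i)=F\Big(Q;\sum_iw_ip^i\Big).$$

The ASUMO of [8] therefore stays in a six-dimensional family. For instance, $F(0;p)=S$ for all $p$, so it cannot correct the forcing.

### 2.3 Truth, Observations and Climate

The truth is a sequence in $K$ satisfying

$$Q^0_{k+1}=\Theta^0(Q^0_k)+\xi_{k+1}. \tag{4}$$

The map $\Theta^0$ is any $C^1$ map, and we assume a known bound $\Lambda>\sup_K\|D\Theta^0\|$. The $\xi_k$ are independent, identically distributed, centered and independent of $Q^0_0$. The deterministic case $\xi_k=0$ is included.

We assume that the truth has a climate. That is, the empirical distribution of the $Q_k^0$ converges weakly, almost surely, to a stationary law $\pi$ whose support $\mathcal A$ lies in the interior of $K$. We assume no hyperbolicity, mixing rate or persistent excitation.

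The observations are

$$O_k=\sigma_k\odot Q^0_k+\zeta_k,$$

where $\odot$ is the componentwise product and the components of $\sigma_k$ are positive. The sequence $(\sigma_k,\zeta_k)$ is bounded, stationary, independent of the truth, and $\ell$-dependent for some known finite $\ell$. The joint law of two consecutive terms is known. This covers a uniform 10% error as in [8], whether relative or additive. It also covers biased errors and errors correlated in space and time.

## 3 Variation of Model Parameters

We begin with one member and ask which changes of its forecast can be produced by small changes of its schedule.

### 3.1 Response to a Change of Schedule

Choose two disjoint dense sequences $(t_{1k})$ and $(t_{2k})$ in $(0,\Delta)$. Define the reference schedule

$$u^*_j(t)=\frac\delta2\sum_{k\ge1}2^{-k}\,\mathbf 1[t\ge t_{jk}].$$

Let $\varphi_t$ be its flow from time $t$ to time $\Delta$, and let $\Phi_*=\varphi_0$. For a vector field $X$, put $X^t=(D\varphi_t\,X)\circ\varphi_t^{-1}$. Since $\varphi_t$ has constant Jacobian determinant, $X^t\in\mathfrak X$ whenever $X\in\mathfrak X$. Differentiation along a trajectory gives, for almost every $t$,

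$$\frac{d}{dt}X^t=[F_0,X]^t+\sum_{j=1}^2u_j^*(t)\,[G_j,X]^t. \tag{5}$$

Let $v$ be a step function with values in $\mathbb R^2$, and put $V_t=\sum_jv_j(t)G_j^t$. If $Q(t)$ solves (1) with schedule $u^*+\varepsilon v$, then $y(t)=\varphi_t(Q(t))$ solves $\dot y=\varepsilon V_t(y)$. Two Picard iterations give

$$\Phi_{u^*+\varepsilon v}=\Big(\mathrm{id}+\varepsilon\,\mathcal V(v)+\tfrac12\varepsilon^2\,\mathcal W(v,v)\Big)\circ\Phi_*+O(\varepsilon^3), \tag{6}$$

where

$$\mathcal V(v)=\int_0^\Delta V_t\,dt,\qquad \mathcal W(v,v')=\iint_{s<t}\big(DV_t\,V'_s+DV'_t\,V_s\big)\,ds\,dt.$$

Solutions depend smoothly on parameters. The remainder in (6) is therefore uniform in each $C^r(K)$ when $v$ ranges over a bounded subset of a finite-dimensional space.

For $X\in\mathfrak X$ and any smooth $Y$, we have $\operatorname{div}(DX\,Y)=\operatorname{tr}(DX\,DY)$. Applying this under the integral yields

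$$\operatorname{div}\mathcal W(v,v')=\operatorname{tr}\big(D\mathcal V(v)\,D\mathcal V(v')\big). \tag{7}$$

The first-order response always has constant divergence. By (7), the second-order response need not. This difference will separate two members from three.

### 3.2 Range of the Response

Let $\mathcal L$ be the smallest linear space of vector fields that contains $G_1,G_2$ and is closed under brackets with $F_0,G_1,G_2$.

**Lemma 1.** *Under (S), $\mathcal L$ is the space of all polynomial vector fields of constant divergence.*

The proof is in Appendix A. We assume (S) from now on.

**Lemma 2.** *The range of $\mathcal V$ is dense in $\mathfrak X$. Moreover, for every cube $\mathcal D$ centered at the origin and every $r$, there is a constant $C_0$ such that every smooth field $R$ satisfies*

$$\inf_z\|R-\mathcal V(z)\|_{C^r(\mathcal D)}\le C_0\|\operatorname{div}R\|_{C^r(\mathcal D)}. \tag{8}$$

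*Proof.* Let $\gamma$ be a continuous linear functional on the smooth vector fields that vanishes on the range of $\mathcal V$. Define the continuous functions $g_X(t)=\gamma(X^t)$. Since $v$ is an arbitrary step function, $g_{G_1}=g_{G_2}=0$.

Suppose that $g_X=0$ identically. By (5),

$$g_{[F_0,X]}+u_1^*\,g_{[G_1,X]}+u_2^*\,g_{[G_2,X]}=0$$

almost everywhere. The left side has one-sided limits at every interior time, so all those limits vanish. At $t_{jk}$ only $u_j^*$ jumps, which forces $g_{[G_j,X]}(t_{jk})=0$. These times are dense, so $g_{[G_j,X]}=0$ for both $j$. It follows that $g_{[F_0,X]}=0$ as well.

Hence $g_X=0$ for all $X\in\mathcal L$. Taking $t=\Delta$ shows that $\gamma$ vanishes on $\mathcal L$.

Now let $\mathcal If=e_1\int_0^{x_1}f(s,x_2,\dots,x_d)\,ds$. This operator is continuous, preserves polynomials, and satisfies $\operatorname{div}\mathcal If=f$. If polynomial fields $P_i$ converge to $X\in\mathfrak X$, then so do

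$$P_i-\mathcal I(\operatorname{div}P_i-\operatorname{div}X).$$

These fields lie in $\mathcal L$ by Lemma 1. Thus $\gamma$ vanishes on $\mathfrak X$, and the Hahn–Banach theorem gives the density.

Finally, (8) follows by approximating the divergence-free field $R-\mathcal I\operatorname{div}R$. ∎

## 4 Supermodels with Two Members

We now use the architecture of [8]: two members, one weight, and tuning of one member only.

### 4.1 Choice of Weight and Parameters

Give the members the schedules $u^*$ and $u^*+v/w$, which are admissible for large $w$. By (6),

$$(1-w)\Phi_*+w\,\Phi_{u^*+v/w}=\big(\mathrm{id}+\mathcal V(v)\big)\circ\Phi_*+O(1/w). \tag{9}$$

A large weight thus turns the linear response into a correction of finite size.

### 4.2 Result

**Theorem 1.**

*(a) For every $X\in\mathfrak X$, the map $(\mathrm{id}+X)\circ\Phi_*$ is a limit of two-member supermodels. In particular, for any true tendency $F^0\in\mathfrak X$ and each $\Delta\le1$, some two-member supermodel satisfies*

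$$\|\Theta-\mathrm{id}-\Delta F^0\|_{C^1(K)}\le C_1\Delta^2,$$

*with $C_1$ independent of $\Delta$.*

*(b) For every $\Delta$ and $\delta$, some polynomial map is not a uniform limit on $K$ of two-member supermodels, even if both schedules are tuned.*

By (a), two members form a consistent integrator for any truth of constant divergence. This includes arbitrary errors in the forcing, the topography, the Rossby radii and every linear process.

*Proof.* (a) The first claim follows from (9) and Lemma 2. For the second, let $\bar F$ be the time average of the tendency (1) under $u^*$. Then $\Phi_*=\mathrm{id}+\Delta\bar F+O(\Delta^2)$ in $C^1(K)$, and we take $X=\Delta(F^0-\bar F)$.

(b) By the energy estimate and Gronwall's inequality, the maps $\Phi_u$ and their inverses are bounded in $C^3$ on compact sets, uniformly over admissible $u$. Let $\Theta$ be $C^1$ but not $C^2$ on $K$, and suppose that

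$$(1-w_i)\Phi_i+w_i\Phi_i'\to\Theta\quad\text{uniformly on }K.$$

A bounded subsequence of weights would make $\Theta$ a $C^2$ map. Hence $|w_i|\to\infty$. Along a subsequence, $\Phi_i$ converges locally in $C^2$ to a diffeomorphism $\Phi$ with constant Jacobian determinant. Then $w_i(\Phi'_i-\Phi_i)\to\Theta-\Phi$ and $\Phi_i'\to\Phi$, uniformly on $K$.

Let $\chi$ be smooth and supported in the interior of $\Phi(K)$. The inverse maps are uniformly Lipschitz on compact sets, so $\chi\circ\Phi_i$ and $\chi\circ\Phi_i'$ are supported in $K$ for large $i$. Changing variables gives

$$w_i\int_K(\chi\circ\Phi_i'-\chi\circ\Phi_i)=k_i\int\chi,$$

with $k_i$ independent of $\chi$. The left side tends to $\int_K(\nabla\chi\circ\Phi)\cdot(\Theta-\Phi)$. Therefore $(\Theta-\Phi)\circ\Phi^{-1}$ has constant divergence, which means that

$$\operatorname{tr}\big(D\Theta\,(D\Phi)^{-1}\big)\ \text{is constant on }K. \tag{10}$$

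Using bump functions, choose $\Theta$ so that $D\Theta$ vanishes somewhere in $K$ and equals each matrix unit $E_{ab}$ at some point within distance $\rho$ of the center $x_0$ of $K$. The constant in (10) is then zero, and each entry of $(D\Phi)^{-1}$ vanishes within distance $\rho$ of $x_0$. Thus $(D\Phi(x_0))^{-1}=O(\rho)$, uniformly over the possible limits $\Phi$. For small $\rho$, this contradicts the uniform bound on $D\Phi$.

The set of uniform limits is closed. It therefore misses a neighborhood of $\Theta$, and that neighborhood contains polynomial maps. ∎

## 5 Supermodels with Three Members

A third member gives access to the second-order response. We show that this removes the obstruction, in a way that allows convex training.

### 5.1 Choice of Weights and Parameters

Take the schedules $u^*$ and $u^\pm=u^*\pm\varepsilon v+\tfrac12\varepsilon^2z$, and set $w=\varepsilon^{-2}$. The terms of order $\varepsilon$ in (6) cancel, leaving

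$$(1-2w)\Phi_*+w\Phi_{u^+}+w\Phi_{u^-}=\big(\mathrm{id}+\mathcal W(v,v)+\mathcal V(z)\big)\circ\Phi_*+O(\varepsilon). \tag{11}$$

We use $v$ to set the divergence of the correction and $z$ to supply the rest.

**Theorem 2.** *Let $\Theta_0,\dots,\Theta_m$ be smooth maps of $\mathbb R^d$, let $r\ge0$, and let $\eta>0$. There are a weight $w$ and admissible step-function schedules $u^0,u^+(c),u^-(c)$, depending affinely on $c\in[-1,1]^m$, such that for every $c$*

$$\Big\|(1-2w)\Phi_{u^0}+w\Phi_{u^+(c)}+w\Phi_{u^-(c)}-\Theta_0-\sum_{i=1}^mc_i\Theta_i\Big\|_{C^r(K)}<\eta.$$

*In particular, three-member supermodels are dense among the $C^r$ maps on $K$. By Theorem 1(b), three is the smallest such number.*

*Proof.* Put $c_0=1$, $R_0=\Theta_0\circ\Phi_*^{-1}-\mathrm{id}$, and $R_i=\Theta_i\circ\Phi_*^{-1}$ for $i\ge1$. Let $\mathcal D$ be a centered cube containing $\Phi_*(K)$, and write $\|\cdot\|$ for the $C^r(\mathcal D)$ norm. By (11), our task is to make $\mathcal W(v,v)+\mathcal V(z)$ close to $\sum_{i=0}^m c_iR_i$.

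The shear $\Gamma(x)=x_1e_2$ is divergence-free and satisfies $\operatorname{tr}\big((D\Gamma)^2\big)=0$. Define fields $Y_i$ whose only nonzero components are

$$Y_{i,1}=\frac12\int_0^{x_2}\operatorname{div}R_i\,dx_2,\qquad Y_{i,2}=-\int_0^{x_2}\partial_1Y_{i,1}\,dx_2.$$

They are divergence-free, and

$$2\operatorname{tr}(D\Gamma\,DY_i)=2\partial_2Y_{i,1}=\operatorname{div}R_i.$$

Fix $\eta'>0$ and make the following choices in order.

1. By Lemma 2, choose step functions $y_i$ with $\mathcal V(y_i)$ so close to $Y_i$ that
$$\|2\operatorname{tr}(D\Gamma\,D\mathcal V(y_i))-\operatorname{div}R_i\|<\eta'.$$
Put $y(c)=\sum_{i=0}^m c_iy_i$.

2. Choose $\kappa$ so large that $\kappa^{-2}\|\mathcal W(y(c),y(c))\|<\eta'$ for all $c$.

3. By Lemma 2, choose a step function $a$ with $\mathcal V(a)$ close to $\Gamma$. By (7), a close enough choice gives
$$\kappa^2\|\operatorname{div}\mathcal W(a,a)\|<\eta',\qquad \|\operatorname{div}(2\mathcal W(a,y_i)-R_i)\|<\eta'.$$

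4. By (8), choose $z_*$ and $z_i$ such that
$$\|\kappa^2\mathcal W(a,a)+\mathcal V(z_*)\|<C_0\eta',\qquad \|2\mathcal W(a,y_i)+\mathcal V(z_i)-R_i\|<C_0\eta'.$$

Set $v(c)=\kappa a+y(c)/\kappa$ and $z(c)=z_*+\sum_{i=0}^m c_iz_i$. Both are affine in $c$. Since $\mathcal W$ is symmetric and bilinear,

$$\Big\|\mathcal W(v(c),v(c))+\mathcal V(z(c))-\sum_{i=0}^mc_iR_i\Big\|<\big(1+(m+2)C_0\big)\eta'.$$

Composition with $\Phi_*$ is bounded from $C^r(\mathcal D)$ to $C^r(K)$. Choose $\eta'$ small, and then $\varepsilon$ small in (11). This gives an error below $\eta/2$, uniformly in $c$. The schedules are admissible for small $\varepsilon$ because $|u^*_j|\le\delta/2$.

Finally, on admissible schedules the map $u\mapsto\Phi_u$ is Lipschitz from $L^1$ to $C^r(K)$, by Gronwall's inequality. With $w$ now fixed, we may replace $u^*$ in all three schedules by a sufficiently long partial sum $u^0$ of its series. ∎

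### 5.2 Update Rule

List all maps of the form $x^\alpha e_j$ as $P_1,P_2,\dots$. For a given $m$, put $P_c=\sum_{i\le m}c_iP_i$ and define the compact convex set

$$\mathcal C_m=\Big\{c:\ |c_i|\le m,\ \ \sup_K\|DP_c\|\le\Lambda\Big\}.$$

After rescaling $c$, Theorem 2 provides three-member supermodels $\Theta_c$ within $\eta$ of $P_c$ in $C^1(K)$. Their weights, and the affine map from $c$ to their schedules, do not depend on the data. Training the members therefore amounts to choosing $c$.

Evaluating a nonlinear function at a noisy state introduces a bias. To remove it, define on polynomials

$$\mathcal Nf(x,x')=\mathbb E\,f(\sigma_0\odot x+\zeta_0,\ \sigma_1\odot x'+\zeta_1).$$

This operator sends each monomial to a positive multiple of itself plus terms of lower degree, so it is invertible. For $f^\sharp=\mathcal N^{-1}f$,

$$\mathbb E\big[f^\sharp(O_k,O_{k+1})\mid\text{truth}\big]=f(Q^0_k,Q^0_{k+1}). \tag{12}$$

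As observations arrive, we update the averages

$$\hat{\mathsf A}_{ij}=\frac1T\sum_{k<T}\big(P_i(x)\cdot P_j(x)\big)^\sharp(O_k,O_{k+1}),\qquad \hat{\mathsf b}_i=\frac1T\sum_{k<T}\big(P_i(x)\cdot x'\big)^\sharp(O_k,O_{k+1}).$$

Let $\hat{\mathsf A}^+$ be $\hat{\mathsf A}$ with its negative eigenvalues replaced by zero. The trained supermodel is $\hat\Theta_T=\Theta_{\hat c}$, where

$$\hat c\in\arg\min_{c\in\mathcal C_m}\ \big(c^{\top}\hat{\mathsf A}^+c-2\,\hat{\mathsf b}\cdot c\big). \tag{13}$$

This program is convex, so it has no spurious local minima.

### 5.3 Result

We measure the error against the noise-free truth by

$$\mathcal E_T(\Theta)^2=\frac1T\sum_{k<T}|\Theta(Q_k^0)-\Theta^0(Q^0_k)|^2.$$

A *free run* starts from a state drawn from $\pi$ and then iterates (4), using either $\Theta^0$ (the perfect model) or $\hat\Theta_T$. It receives no observations.

**Theorem 3.**

*(a) There is a constant $C_m$, depending only on $m$, $K$ and the observation noise, such that for $T\ge2$, with probability at least $1-T^{-2}$,*

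$$\mathcal E_T(\hat\Theta_T)\le\min_{c\in\mathcal C_m}\mathcal E_T(P_c)+C_m\Big(\frac{\log T}{T}\Big)^{1/4}+\eta.$$

*(b) Take $\eta=1/T$, and let $m=m(T)\to\infty$ slowly enough that the middle term tends to zero. Then, for every truth of Section 2.3, almost surely*

$$e_T:=\sup_{\mathcal A}|\hat\Theta_T-\Theta^0|\longrightarrow0.$$

*(c) Consequently, for every $n$, the law of the $n$-step free run of the supermodel converges weakly to that of the perfect model. If $\xi$ has a density $h$ with $\|h(\cdot-y)-h\|_{L^1}\le\beta|y|$ for all $y$, the total variation distance between these laws is at most $n\beta e_T/2$.*

*Proof.* (a) Define

$$\mathsf A_{ij}=\frac1T\sum_{k<T}(P_i\cdot P_j)(Q^0_k),\qquad \mathsf b_i=\frac1T\sum_{k<T}(P_i\cdot\Theta^0)(Q^0_k).$$

Then $\mathcal E_T(P_c)^2$ equals $c^\top\mathsf Ac-2\mathsf b\cdot c$ plus a constant.

Given the truth, the differences $f^\sharp(O_k,O_{k+1})-f(Q^0_k,Q^0_{k+1})$ are bounded and, by (12), centered. They are independent within each residue class of $k$ modulo $\ell+2$. Hoeffding's inequality applies to each class.

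The remaining part of $\hat{\mathsf b}_i-\mathsf b_i$ is $T^{-1}\sum_kP_i(Q_k^0)\cdot\xi_{k+1}$, an average of martingale differences. These are bounded in terms of $m$ and $K$, since $\Theta^0(Q^0_k)$ is the conditional mean of $Q^0_{k+1}$ and so lies in $K$. Azuma's inequality applies to this part.

A union bound now gives, with probability at least $1-T^{-2}$,

$$\|\hat{\mathsf A}-\mathsf A\|_F+|\hat{\mathsf b}-\mathsf b|\le C_m'\sqrt{\log T/T}.$$

Since $\mathsf A$ is positive semidefinite, projecting $\hat{\mathsf A}$ onto that cone does not increase its distance to $\mathsf A$. On the bounded set $\mathcal C_m$, the objective (13) thus differs from $\mathcal E_T(P_c)^2$, up to a constant, by at most $C_m''\sqrt{\log T/T}$. Its minimizer exceeds the minimum of $\mathcal E_T(P_c)^2$ by at most twice that amount. Taking square roots and using $\sup_K|\Theta_{\hat c}-P_{\hat c}|\le\eta$ proves (a).

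(b) Polynomials are dense in $C^1(K)$, and the bound $\Lambda$ is strict. Hence

$$\min_{c\in\mathcal C_m}\ \sup_K|P_c-\Theta^0|\to0\quad\text{as }m\to\infty.$$

By (a) and the Borel–Cantelli lemma, $\mathcal E_T(\hat\Theta_T)\to0$ almost surely.

The maps $\hat\Theta_T-\Theta^0$ are all $(2\Lambda+1)$-Lipschitz on $K$. Suppose that $e_T$ did not tend to zero. By compactness of $\mathcal A$, a subsequence of these maps would be bounded away from zero on one open ball centered in $\mathcal A$. That ball has positive $\pi$-measure, so the truth visits it with positive lower frequency. This contradicts $\mathcal E_T(\hat\Theta_T)\to0$.

(c) Give the two runs the same initial state and the same $\xi_k$. The perfect run stays in $\mathcal A$ almost surely, by stationarity. While the supermodel remains in $K$, the distance $\rho_k$ between the runs obeys

$$\rho_{k+1}\le(\Lambda+1)\rho_k+e_T,\qquad \rho_0=0.$$

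Thus $\max_{k\le n}\rho_k\le n(\Lambda+1)^ne_T$ whenever this bound is smaller than the distance from $\mathcal A$ to $\partial K$. By (b), this holds for large $T$, and the weak convergence follows.

If $\xi$ has the stated density, couple each step maximally instead. As long as the runs agree, their common state is in $\mathcal A$, and they separate at the next step with probability at most $\beta e_T/2$. Summing over $n$ steps gives the bound. ∎

The temporal means and standard deviations of the zonal wind are continuous functions of a free run. Their errors over runs of 5000 days, which are the scores used in [8], therefore converge in distribution to those of the perfect model. If $\pi$ is ergodic, letting $T\to\infty$ and then $n\to\infty$ recovers the true climate $\pi$ itself.

## 6 Discussion

We compared three kinds of supermodel built from the Marshall–Molteni model, at any truncation $N\ge2$.

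| Supermodel | Truths within reach | Support |
|---|---|---|
| Weighted tendencies, any number of members | A six-dimensional family | Equation (3); trained numerically in [8] |
| Weighted states, two periodic members | All tendencies of constant divergence as $\Delta\to0$; not all maps at fixed $\Delta$ | Theorem 1 |
| Weighted states, three periodic members | All smooth maps, at every $\Delta$ | Theorems 2 and 3 |

The performance of a perfect model, observed in [8] for a truth inside the model family, is thus attained in the limit for arbitrary smooth structural errors. The training has no starting values on which it could fail. A free run uses three member integrations per interval, whatever the accuracy.

These results establish what a supermodel can represent and learn, and they do not establish efficiency. We give no upper bound on the weights or on the number of steps in the schedules. If the members differ by at most $s$ on $K$, a correction of size $E$ needs $\sum_i|w_i|\ge E/s$. Small amplitudes therefore require large weights and high numerical precision. The number of trained coefficients grows quickly with the polynomial degree, and the theorems concern exact flows rather than a particular time-stepping scheme. We report no simulations, and we have not inspected the forcing data of [8] for condition (S).

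The setting also retains some idealizations. The whole state is observed, the truth is Markovian in that state, and the noise laws are known. Free runs start on the true attractor and have finite length. For infinitely long runs of a fixed approximate model, existing guarantees need further stability assumptions on the truth [20].

A natural next step is to test the lowest orders of (9) and (11), with a few steps per schedule and moderate weights, against a truth containing a process that the members lack.

## Appendix A: Brackets of the Marshall–Molteni Model

We prove Lemma 1. The fields $X$ with $[X,\mathcal L]\subset\mathcal L$ form a Lie algebra containing $F_0,G_1,G_2$, so $\mathcal L$ is itself a Lie algebra. The bracket of two fields in $\mathfrak X$ is divergence-free, so $\mathcal L\subset\mathfrak X$. Since $\operatorname{tr}G_1\ne0$, it remains to show that $\mathcal L$ contains every divergence-free polynomial field.

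We identify linear fields with matrices. Their bracket is the commutator up to a sign, which plays no role.

**Step 1: vertical operators.** We claim that $\mathfrak{sl}_3\otimes\Pi_n\subset\mathcal L$ for every $n$.

The symmetric tridiagonal matrix $C$ has nonzero off-diagonal entries. It therefore has simple eigenvalues $0=\kappa_1<\kappa_2<\kappa_3$, and its unit eigenvectors have nonzero last components $z_1,z_2,z_3$. In this eigenbasis, the degree-$n$ blocks of $G_1$ and $G_2$ are

$$-\operatorname{diag}(\rho_{n1},\rho_{n2},\rho_{n3}),\quad \rho_{na}=\frac{\kappa_a}{\nu_n+\kappa_a},\qquad\text{and}\qquad g_{ab}=-\frac{\nu_nz_az_b}{\nu_n+\kappa_b}.$$

In particular, $g_{ab}g_{ba}>0$.

Assume the claim for degrees below $n$, and subtract the off-diagonal entries of those degrees from $G_2$. The remainder lies in $\mathcal L$, as do its components in the eigenspaces of $\operatorname{ad}G_1$. For $k\ge n$ we have

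$$0=\rho_{k1}<\rho_{k2}<\rho_{k3}\le\rho_{n3},$$

with equality on the right only for $k=n$. The extreme eigenvalues $\pm\rho_{n3}$ thus isolate $E_{13}\otimes\Pi_n$ and $E_{31}\otimes\Pi_n$. We omit the factor $\Pi_n$ for the rest of this step.

The bracket of these two elements is $E_{33}-E_{11}$, up to sign. Decomposing $G_2$ under this element shows that $\mathcal L$ contains

$$g_{21}E_{21}+g_{32}E_{32}\qquad\text{and}\qquad g_{12}E_{12}+g_{23}E_{23}.$$

The commutator of $E_{31}$ with the second is $g_{12}E_{32}-g_{23}E_{21}$. This is independent of the first because $g_{21}g_{12}+g_{32}g_{23}>0$. Hence $E_{21},E_{32}\in\mathcal L$. Together with $E_{13}$, they generate $\mathfrak{sl}_3$.

**Step 2: separation of degrees.** The elements of $\mathcal L$ of polynomial degree at most two form a finite-dimensional module for $\mathfrak{sl}_3\otimes I$. Its complexification is therefore invariant under the changes of variables in $SL_3(\mathbb C)$. The element $\omega I$, with $\omega=e^{2\pi i/3}$, multiplies constant, linear and quadratic fields by $\omega$, $1$ and $\omega^{-1}$. So the homogeneous parts of any such element lie in $\mathcal L$. This applies to $[X,F_0]$ whenever $X\in\mathcal L$ is constant or linear.

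**Step 3: horizontal operators.** From here on we use the basis of pressure levels. Define

$$\mathcal T=\{R\in\operatorname{End}\mathcal H:\ \mathfrak{sl}_3\otimes R\subset\mathcal L\}.$$

Since $\mathfrak{sl}_3$ is simple, $R\in\mathcal T$ as soon as $Z\otimes R\in\mathcal L$ for one nonzero $Z\in\mathfrak{sl}_3$. The space $\mathcal T$ contains each $\Pi_n$. It is closed under products, because the commutator of $E_{12}\otimes R$ and $E_{23}\otimes R'$ is $E_{13}\otimes RR'$.

For any linear map $M=\sum E_{ab}\otimes M_{ab}$,

$$\operatorname{ad}(E_{21}\otimes I)^2M=-2E_{21}\otimes M_{12}.$$

Thus $M_{12}\in\mathcal T$ whenever $[E_{21}\otimes I,M]\in\mathcal L$. By Step 2, this holds for the linear part of $F_0$, whose $(1,2)$ block is

$$\sum_n\Big(-2\Omega\,(A_n^{-1})_{12}\,\partial_\lambda+\bar p_1(CA_n^{-1})_{12}\Big)\Pi_n.$$

Here

$$(A_n^{-1})_{12}=-\frac{r_1(\nu_n+r_2)}{\det(\nu_nI+C)}\ne0.$$

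Multiplying by each $\Pi_n$ shows that $\partial_\lambda\in\mathcal T$.

**Step 4: constant fields.** The constant fields in $\mathcal L$ are invariant under $\mathfrak{sl}_3\otimes\mathcal T$. Products of traceless matrices span all $3\times3$ matrices, so these fields form a space $\mathbb R^3\otimes\mathcal U$, with $\mathcal U$ invariant under $\mathcal T$. For $a\ne l$, the constant part of $[E_{al}\otimes\Pi_n,F_0]$ is $-e_a\otimes\Pi_nS_l$. Hence $\Pi_nS_l\in\mathcal U$ for all $n$ and $l$.

Let $Y\in\mathcal U\cap\mathcal H_k$, and let $X$ be the constant field whose streamfunction is $Y$ at all three levels. Its potential vorticity is $-\nu_kY$ at each level, so $X\in\mathcal L$. The linear part of $[X,F_0]$ is

$$Q\mapsto DB(Q)X=-\sum_n\big((I+\nu_kA_n^{-1})\otimes J_Y\Pi_n\big)Q. \tag{14}$$

Taking its $(1,2)$ block as in Step 3 gives $J_Y\in\mathcal T$.

**Step 5: all traceless linear fields.** By (S), $\mathcal U$ contains a nonzonal $Y\in\mathcal H_1$. Then $J_Y$ generates rotations about an axis other than the polar one. Together with $\partial_\lambda$ it generates $\mathfrak{so}_3$, which acts irreducibly on the complexification of each $\mathcal H_n$. By Burnside's theorem, $\operatorname{End}\mathcal H_n\subset\mathcal T$.

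By (S), $\mathcal U$ also contains a nonzero element of $\mathcal H_2$, and so contains all of $\mathcal H_2$. For $Y=\mu^2-\tfrac13$ we have $J(Y,\cdot)=-2\mu\,\partial_\lambda$. This sends $(1-\mu^2)^{n/2}\cos n\lambda\in\mathcal H_n$ to a nonzero multiple of $\mu(1-\mu^2)^{n/2}\sin n\lambda\in\mathcal H_{n+1}$. Thus $\Pi_{n+1}J_Y\Pi_n\ne0$ for $n<N$, and by antisymmetry $\Pi_nJ_Y\Pi_{n+1}\neq0$.

It follows that $\mathcal T=\operatorname{End}\mathcal H$ and $\mathcal U=\mathcal H$. So $\mathcal L$ contains all constant fields and all matrix units joining different levels. The latter generate $\mathfrak{sl}_d$.

**Step 6: higher degrees.** Let $\mathfrak X_k$ be the divergence-free fields that are homogeneous of degree $k$. By Pieri's rule [21, §15.3], the homogeneous fields of degree $k\ge1$ split into exactly two irreducible $\mathfrak{sl}_d$-modules. One of them is the kernel $\mathfrak X_k$ of the divergence.

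We have $B\in\mathfrak X_2$, and $B\ne0$ by (14). Hence $[X,B]\neq0$ for some $X\in\mathfrak{sl}_d$. This field is the quadratic part of $[X,F_0]$, so it lies in $\mathcal L$. Irreducibility gives $\mathfrak X_2\subset\mathcal L$.

If $\mathfrak X_k\subset\mathcal L$ for some $k\ge2$, then

$$[x_3^2e_2,\ x_2^ke_1]=k\,x_3^2x_2^{k-1}e_1$$

is a nonzero element of $\mathcal L\cap\mathfrak X_{k+1}$. Irreducibility gives $\mathfrak X_{k+1}\subset\mathcal L$, and induction completes the proof. ∎

## References

1. G. S. Duane, D. Yu and L. Kocarev, Identical synchronization, with translation invariance, implies parameter estimation, *Phys. Lett. A* 371 (2007).
2. V. R. Martinez, Convergence analysis of a viscosity parameter recovery algorithm for the 2D Navier–Stokes equations, arXiv:2110.11568.
3. J. Newey and J. P. Whitehead, Asymptotic approximation of sensitivities in finite dimensional continuous data assimilation with application to parameter estimation, arXiv:2610.02686.
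4. W. Li and D. Sanz-Alonso, Continuous data assimilation with learned surrogate dynamics, arXiv:2606.00480.
5. L. A. van den Berge, F. M. Selten, W. Wiegerinck and G. S. Duane, A multi-model ensemble method that combines imperfect models through learning, *Earth Syst. Dynam.* 2 (2011).
6. F. Schevenhoven, F. Selten, A. Carrassi and N. Keenlyside, Improving weather and climate predictions by training of supermodels, *Earth Syst. Dynam.* 10 (2019).
7. F. Schevenhoven and A. Carrassi, Training a supermodel with noisy and sparse observations, *Geosci. Model Dev.* 15 (2022).
8. J. Seneca, S. Bintanja and F. M. Selten, Climate model tuning with adaptive supermodeling, arXiv:2510.06180.
9. J. Marshall and F. Molteni, Toward a dynamical understanding of planetary-scale flow regimes, *J. Atmos. Sci.* 50 (1993).
10. C. Cuchiero, M. Larsson and J. Teichmann, Deep neural networks, generic universal interpolation, and controlled ODEs, *SIAM J. Math. Data Sci.* 2 (2020).
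11. A. Agrachev and B. Kazandjian, Approximate controllability on the group of volume-preserving diffeomorphisms, arXiv:2601.16939.
12. Y. Cai and Y. Duan, Achieving universal approximation and universal interpolation via nonlinearity of control families, arXiv:2510.03676.
13. J.-M. Coron, Linearized control systems and applications to smooth stabilization, *SIAM J. Control Optim.* 32 (1994).
14. E. D. Sontag, Universal nonsingular controls, *Systems Control Lett.* 19 (1992).
15. P. Gassiat and F. Suciu, A gradient flow on control space with rough initial condition, arXiv:2407.11817.
16. A. Agrachev and A. Sarychev, Solid controllability in fluid dynamics, arXiv:math/0701818.
17. J. Bedrossian and S. Punshon-Smith, Chaos in stochastic 2d Galerkin–Navier–Stokes, *Commun. Math. Phys.* 405 (2024).
18. L. A. Stefanski, Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models, *Commun. Statist. Theory Methods* 18 (1989).
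19. S. Kuang and X. Lin, Debiasing continuous-time nonlinear autoregressions, arXiv:2504.05525.
20. J. Louw and J.-P. Ortega, Learning the climate of dynamical systems with state-space systems, arXiv:2512.15530.
21. W. Fulton and J. Harris, *Representation Theory: A First Course*, Springer (1991).
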